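\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\fr}{\operatorname{fr}}

\title{On the growth rate of the number of maximal paths\\
in planar directed last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in directed last-passage percolation on $\bbZ^2$, for any iid weights taking finitely many values, there are $e^{\alpha n+o(n)}$ maximal paths of length $n$. The constant $\alpha$ is the zero-temperature entropy of the associated directed polymer.
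\end{abstract}

\section{Introduction}

Place a random weight on each site of $\bbZ^2$, and let a directed path collect the weights that it visits. If the weights take finitely many values, many paths tie for the largest total. We determine their number on the exponential scale.

Formally, let $(\omega_v:v\in\bbZ^2)$ be iid random variables whose law has finite support $\Theta\subset\mathbb R$. A {\em directed path} of {\em length} $n$ is a sequence of $n+1$ sites with increments in $\{e_1,e_2\}$. Its {\em weight} $W_\pi$ is the sum of the weights of its sites other than the first. Let $G_n$ be the largest weight of a path of length $n$ from $0$, and let $\vec\Pi^{(n)}_{\max}$ be the set of paths achieving it. Summing over paths of length $n$ from $0$, set
$$\mu:=\lim_{n\to\infty}\frac{\bbE G_n}n,\qquad
\mathfrak f(\beta):=\lim_{n\to\infty}\frac1n\bbE\log\sum_\pi e^{\beta W_\pi},\qquad
\alpha:=\lim_{\beta\to\infty}\big(\mathfrak f(\beta)-\beta\mu\big).$$
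The first two limits exist by superadditivity and the third by monotonicity. Here is our main result.

\begin{theorem}\label{thm:main}
For every law with finite support and every $\eps>0$, there exists $\delta>0$ such that for all large $n$,
$$\bbP\big(e^{(\alpha-\eps)n}\le|\vec\Pi^{(n)}_{\max}|\le e^{(\alpha+\eps)n}\big)\ge1-e^{-\delta n}.$$
In particular, $\frac1n\log|\vec\Pi^{(n)}_{\max}|\to\alpha$ almost surely.
\end{theorem}

Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius \cite{DKNPS} proved, in every dimension, that $|\vec\Pi^{(n)}_{\max}|\ge2^{\delta n}$ with exponentially high probability for some $\delta>0$. Their theorem shows that $\alpha>0$, and Theorem~\ref{thm:main} gives its optimal form in the plane. See \cite{Nak} for exponential growth in first-passage percolation, and \cite{CPV,KS} for the number of paths above a given average weight. Let $p:=\bbP(\omega_0=\max\Theta)$, and let $p_c$ be the critical probability of oriented site percolation. When $p>p_c$ the problem is essentially that of counting open paths. For these, Garet, Gou\'er\'e and Marchand \cite{GGM} proved that a growth rate exists, and Fukushima and Junk \cite{FJ} identified it as a zero-temperature limit. The latter authors raise the question of existence in the subcritical phase, where the superadditivity used in both papers fails. Theorem~\ref{thm:main} answers this question in the plane, and it covers the critical point as well.

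There is also a point-to-point statement. Write $\vec\Pi^{(x)}_{\max}$ for the set of paths of largest weight from $0$ to $x=(x_1,x_2)\in\bbZ_+^2$, and $\|x\|:=x_1+x_2$.

\begin{theorem}\label{thm:p2p}
Assume that $p\le p_c$. For every $\eps>0$ there exists $\delta>0$ such that, if $|x_1-x_2|\le\delta\|x\|$ and $\|x\|$ is large,
$$\bbP\big(e^{(\alpha-\eps)\|x\|}\le|\vec\Pi^{(x)}_{\max}|\le e^{(\alpha+\eps)\|x\|}\big)\ge1-e^{-\delta\|x\|}.$$
\end{theorem}

We now outline the proof. Convexity traps the growth rate between two numbers $\alpha^-\le\alpha$, each realised along paths that are optimal for a slightly perturbed weight. If two such paths meet at two distant times, then both numbers describe the maximal paths between the meeting points, so they are equal. In the main case $\mu<\max\Theta$, we produce such meetings in two steps:

\smallskip
\noindent 1.~Show that, with probability bounded below, some path exceeds the weight $\mu n$ by an amount comparable to the typical shortfall.\\
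2.~Show that a chain of such paths attracts both optimal paths, and is too unlikely to be duplicated for them to remain disjoint.

\smallskip
\noindent No information on curvature or fluctuation exponents is needed. The case $\mu=\max\Theta$ is treated by percolation arguments.

Expressing statistics of optimal paths as one-sided derivatives of a time constant is a classical device, see \cite{Bat,KRS}. What is new here is the equality of the two extreme values. The recent differentiability theorems of \cite{OAI,JRS} concern derivatives with respect to the direction, and we do not use them.

Our proof relies on planarity and on the reflection in the diagonal. It leaves open the existence of the growth rate in dimension $d\ge3$, and in off-diagonal directions.

\paragraph{Notation} We rotate the lattice, so that sites are the $(t,x)\in\bbZ^2$ with $t+x$ even and steps are $(1,\pm1)$. We call $t$ the time and $x$ the position, and speak of {\em row} $t$ and {\em line} $x$. ``Right'' means larger $x$. A {\em slab} is a set of consecutive rows. A {\em window of width $w$} consists of the sites of one row with positions in a closed interval of length $w$.

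For a path $\pi$ we write $\pi_t=(t,X_t)$, denote by $\pi[s,t]$ its portion between times $s$ and $t$, and set $S_t:=W_{\pi[0,t]}$. Its {\em $L$-blocks} are its consecutive portions of length $L$. Let $W(u,v)$ be the largest weight of a path from $u$ to $v$, let $N(u,v)$ be the number of these {\em maximal} paths, and set $W_n:=W(0,(n,0))$ for even $n$. The model is invariant under $x\mapsto-x$ and under time reversal, except that reversing a path changes its weight by at most $2\max_\Theta|\cdot|$.

We assume that $|\Theta|\ge2$, and normalise the weights so that
$$\mu=0,\qquad|\omega_v|\le1,\qquad b:=\max\Theta\ge0.$$
Thus $\bbE G_n\le0$. ``Concentration'' refers to the bounded differences inequality, applied to rows or to slabs. We use the Harris inequality and the BK inequality \cite{BK} for increasing events. In the latter, paths count as disjoint if no site contributes to both weights. The constants $c,C>0$ depend only on the law unless stated otherwise.

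\paragraph{Organization of the paper} Section~2 collects general estimates and reduces the case $p\le p_c$ to the equality $\alpha^-=\alpha$. Section~3 proves this equality when $b>0$. Section~4 treats the case $b=0$.

\section{Preliminaries}

\subsection{Paths have few rare blocks}

A {\em property} of paths of length $L$ will always be translation invariant, and determined by the path and the weights in the $L$ rows that it enters. It is {\em $(w,q)$-rare} if, for every window of width $w$, the probability that some path starting there has the property is at most $q$.

\begin{lemma}\label{lem:rare}
Let $\calP$ be $(w,q)$-rare with $q<1$, let $\pi$ be any random path from $0$, and let $0\le s<L$. Let $H$ be the number of $L$-blocks of $\pi[s,s+mL]$ having $\calP$, and $\bar X$ the average of the expected absolute displacements of all $m$ blocks. Then
$$\bbE H\le\frac{2m\log(6+3\bar X/w)+\log L}{\log(1/q)}.$$
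\end{lemma}

In particular, a $(1,e^{-cL})$-rare property holds for an expected fraction $O(L^{-1}\log L)$ of the blocks.

\begin{proof}
For $k\in\bbZ^{m+1}$, let $H(k)$ count the $j<m$ such that a path starting in row $s+jL$ at a position in $[k_jw,(k_j+1)w]$ has $\calP$. By independence, $\bbE q^{-H(k)}\le2^m$. Restrict $k_0$ to the at most $L$ possible values of $\lfloor X_s/w\rfloor$. Then
$$\bbE\sum_kq^{-H(k)}\prod_{j<m}(1+|k_{j+1}-k_j|)^{-2}\le6^mL.$$
Keep only the term $k_j=\lfloor X_{s+jL}/w\rfloor$, take logarithms, and apply Jensen's inequality twice.
\end{proof}

\subsection{The cost of linking two sites}

The {\em drawdown} of $\pi$ is $\max_{s\le t}(-W_{\pi[s,t]})\ge0$. It is subadditive under concatenation. For a finite set $U$ in one row and a set $V$ in a later row, reachable from $U$, let $\dd(U,V)$ be the smallest drawdown of a path from $U$ to $V$.

\begin{lemma}\label{lem:nbu}
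For every $a\ge0$, we have $\bbE\,\dd(U,V)\le(a+1)/\bbP(\dd(U,V)\le a)$.
\end{lemma}

\begin{proof}
Write $\dd=\dd(U,V)$. Let $A$ be the set of sites, up to the row of $V$, obtained by adding one step to a path from $U$ of drawdown at most $a$. This set can be explored row by row without looking at any weight outside it, and the exploration decides whether $\dd\le a$. Let $\omega'$ be $\omega$ with the weights in $A$ resampled. It has the law of $\omega$ and is independent of the exploration.

Suppose that a path from $U$ to $V$ has drawdown at most $a'$ in $\omega'$. Its last site in $A\cup U$ can be reached in $\omega$ with drawdown at most $a+1$, and its later sites have the same weights in both environments. Hence
$$\bbP(\dd>a+a'+1)\le\bbP(\dd>a)\,\bbP(\dd>a').$$
It follows that $\bbP(\dd>k(a+1))\le\bbP(\dd>a)^k$, and we sum over $k\ge0$.
\end{proof}

Define
$$\Delta_r:=1+\bbE\,\dd(0,\text{row }r),\qquad M_r:=\max_{0\le t\le r}G_t.$$
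The sequence $\Delta_r$ is nondecreasing and subadditive. For even $r$ and $y$, let $F_r(y):=\bbE W(0,(r,y))$, which is $-\infty$ if $|y|>r$. Let $w_r$ be the smallest even $y>0$ such that $F_r(y)<F_r(0)-\Delta_r$. The numbers $\Delta_r$ and $w_r$ are our units of weight and of width at scale $r$.

\begin{lemma}\label{lem:link}
Let $r\ge2$ be even.
\begin{enumerate}
\item[(a)] $\Delta_r\le C\sqrt{r\log r}$.
\item[(b)] $\bbP(M_r\ge a)\le\Delta_r/a$ for $a>0$.
\item[(c)] $F_r(kw_r)\le-k\Delta_r$ for integers $k\ge1$.
\item[(d)] $\bbE\,\dd(0,(t,x))\le C(K\Delta_r+\Delta_t)$ if $K\ge0$ is an integer, $|x|\le Kw_r$ and $t\ge2Kr$.
\item[(e)] With probability at least $1-C/\lambda$, no path in the slab $[0,r]$ starting at a position in $[-w_r,w_r]$ has weight $\lambda\Delta_r$ or more.
\end{enumerate}
\end{lemma}

We often apply (d) to a random site. Suppose that the site is selected as the {\em latest} starting point of a path of some kind. The selection involves only later rows. With conditional probability at least $1/2$, we can therefore {\em link} a given earlier site to it by a path whose drawdown is at most twice the bound in (d). In the same way, an {\em earliest} endpoint can be linked to a given later site.

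\begin{proof}
(a) Splitting at multiples of $r$ and using concentration gives $\bbE e^{\theta G_{kr}}\le((r+1)e^{\theta\bbE G_r+\theta^2r/2})^k$ for $\theta>0$. As $\mu=0$, this forces $\bbE G_r\ge-C\sqrt{r\log r}$. A path achieving $G_r$ has drawdown at most $-G_r+2\max W(u,v)$, where the maximum is over polynomially many variables of nonpositive mean. Concentration gives (a).

(b) Let $T:=r\wedge\inf\{t:G_t\ge a\}$. Restarting repeatedly from a best site at time $T$, the law of large numbers gives $\bbE G_T\le0$. Moreover $G_T\ge a\mathbf 1_{M_r\ge a}-\dd(0,\text{row }r)$.

(c) Paths from $(0,0)$ to $(r,y+2)$ and from $(0,2)$ to $(r,y)$ must meet. Exchanging their ends shows that $F_r$ is concave, and $F_r(0)\le0$.

(d) Let $t$ be even. By symmetry, with probability at least $1/4$ some path from $0$ to $\{t\}\times[0,t]$ has drawdown at most $2\Delta_t$. By Lemma~\ref{lem:nbu}, the smallest such drawdown has mean at most $C\Delta_t$. By time reversal the same holds for paths from $\{0\}\times[0,t]$ to $(t,0)$. Two such paths meet, which proves the case $K=0$.

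Now let $|y|<w_r$ be even. Since $\bbE(G_r)_+\le\bbE(G_r)_-\le\Delta_r$, we have $\bbE W(0,(r,y))_-\le\Delta_r-F_r(y)\le C\Delta_r$. The drawdown of a maximal path to $(r,y)$ is at most $W(0,(r,y))_-+M_r+M_r'+2$, where $M_r'$ is the time-reversed copy of $M_r$ based at $(r,y)$. By (b), it is at most $C\Delta_r$ with probability at least $1/2$. Lemma~\ref{lem:nbu} gives $\bbE\,\dd(0,(r,y))\le C\Delta_r$. Adding up to two steps, any displacement of size at most $w_r$ can be made within time $2r$ at this cost. Do so $K$ times, and finish with the case $K=0$.

(e) Link $(-2r,0)$ to the latest starting point of such a path. This bounds the probability that one exists by $2\bbP(M_{3r}\ge(\lambda-C)\Delta_r)$, and (b) applies.
\end{proof}

\subsection{Heavy paths oscillate little}

We use a path-counting argument of the kind introduced by Kesten \cite{Kes}; a related count of disjoint witnesses appears in \cite{OAI}. Fix even $r,y\ge2$ and a path from $0$ of length at most $mr$. Cut it at the multiples of $r$, and whenever it visits a line of $y\bbZ$ different from the last one visited. Each resulting {\em piece} lies in a translate of the box $\mathcal B:=[0,r]\times[-y,y]$ by a vector $(jr,iy)$, where $iy$ is the last line visited when the piece begins. All but at most $2m$ pieces are {\em crossings}, meaning that they go from the central line of their box to one of its sides.

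\begin{lemma}\label{lem:count}
There is an absolute constant $q_0>0$ with the following property. Let $\calE$ be an increasing event with $\bbP(\calE)\le q_0$. With probability at least $1-e^{-m}$, for every $J$, no path as above with $J$ pieces contains $(J+m)/8$ disjoint subpaths, each lying in a piece and witnessing the corresponding translate of $\calE$.
\end{lemma}

\begin{proof}
There are at most $6^J$ sequences of boxes, and at most $2^{J+H}$ ways to distribute $H=\lceil(J+m)/8\rceil$ witnesses among them. By the BK inequality, the probability of failure is at most $\sum_{J\ge1}12^J(2q_0)^{(J+m)/8}$.
\end{proof}

Write $\osc_j$ for the oscillation (maximum minus minimum) over the times in $[jr,(j+1)r]$.

\begin{proposition}\label{prop:osc}
Let $r$ be even and $m\ge1$. With probability at least $1-e^{-m}$, every path from $0$ of length at most $mr$ satisfies
$$\sum_j\Big(\frac{\osc_jS}{\Delta_r}+\frac{\osc_jX}{w_r}\Big)\le C\Big(m+\frac{(W_\pi)_-}{\Delta_r}\Big).$$
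\end{proposition}

\begin{proof}
Let $k$ be a large perfect square, $y:=kw_r$ and $a:=k^{0.9}\Delta_r$. Let $\calE_1$ be the event that some path in $\mathcal B$ has weight at least $a$, and $\calE_2$ the event that some crossing of $\mathcal B$ has weight at least $-a$. We first show that both are unlikely, uniformly in $r$.

Split a witness of $\calE_1$ at its first visit to a line of $\sqrt k\,w_r\bbZ$, if there is one. By Lemma~\ref{lem:link}(e), the second part can have weight at least $a/2$ only on an event of probability $Ck^{-0.4}$. Otherwise the first part has weight at least $a/2$. It then lies in one of $2\sqrt k$ strips, and contains two disjoint subpaths of weight at least $a/5$. By (e) and the BK inequality, this has probability at most $2\sqrt k(Ck^{-0.4})^2$. So $\bbP(\calE_1)\le Ck^{-0.3}$.

On $\calE_2\setminus\calE_1$, some crossing has drawdown at most $3a$. Let $q$ be the probability that there is such a crossing to the right. Link $0$ to the latest starting point of one. Then take the earliest site of the line $y$ reached from $0$ with drawdown at most $3a+C\Delta_r$, and link it to $(r,y)$. This gives $\bbP(\dd(0,(r,y))\le Ca)\ge q/4$. By Lemmas~\ref{lem:nbu} and~\ref{lem:link}(c), $k\Delta_r\le-F_r(y)\le Ca/q$, so $q\le Ck^{-0.1}$.

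Fix $k$ so that Lemma~\ref{lem:count} applies to $\calE_1\cup\calE_2$. For the $i$-th piece of a path, let $h_i$ be the largest number of disjoint witnesses of the corresponding event that it contains. Every subpath of the piece has weight at most $a(2h_i+1)$. If the piece is a crossing, its weight is at most $a(4h_i-1)$. On the event of Lemma~\ref{lem:count}, $H:=\sum h_i<(J+m)/8$. Hence
$$W_\pi\le a(4H+4m-J)\le\tfrac a2(9m-J),\qquad\text{so}\qquad J\le9m+2(W_\pi)_-/a.$$
We have $\sum_j\osc_jX\le2yJ$. Also, $\osc_jS$ is at most twice the largest weight of a subpath of the $j$-th block, minus the weight of that block. So $\sum_j\osc_jS\le2a(2H+J)-W_\pi$.
\end{proof}

We record two consequences. First,
\begin{equation}\label{eq:upper}\bbP(G_{mr}>Cm\Delta_r)\le e^{-m}.\end{equation}
Second, let $n=mr$ and let $\pi$ be a maximal path from $0$ to $(n,0)$. Apply the proposition with all $m'\ge m$, and use $\bbE(W_n)_-\le C\Delta_n\le Cm\Delta_r$. This gives
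\begin{equation}\label{eq:incr}
\sum_{t\le n-r}\bbE|S_{t+r}-S_t|\le Cn\Delta_r,\qquad\sum_{t\le n-r}\bbE|X_{t+r}-X_t|\le Cnw_r.
\end{equation}

\subsection{From the equality of two entropies to the theorems}

Let $\Phi_L(\pi)$ be the sum, over the complete $L$-blocks of $\pi$, of $\log N(u,v)$, where $u$ and $v$ are the endpoints of the block. It lies between $0$ and the length of $\pi$. Maximising over paths of length $n$ from $0$, set
$$Y_{L,n}(\tau):=\max_\pi\big(W_\pi+\tau\Phi_L(\pi)\big),\qquad\mu_L(\tau):=\lim_{n\to\infty}\tfrac1n\bbE Y_{L,n}(\tau).$$
The limit exists by superadditivity. It is convex in $\tau$ and vanishes at $0$. Let $\alpha_L^-\le\alpha_L^+$ be its one-sided derivatives at $0$, and set $\alpha^-:=\sup_L\alpha_L^-$.

\begin{lemma}\label{lem:trap}
We have $\alpha_L^+\le\alpha\le\alpha_L^++L^{-1}\log(2L+2)$. Moreover, for all $L$ and $\eps>0$ there is $\delta>0$ such that for large $n$, with probability at least $1-e^{-\delta n}$, every path of length $n$ from $0$ with $W_\pi\ge-\delta n$ satisfies
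$$\Phi_L(\pi)\le(\alpha_L^++\eps)n\qquad\text{and}\qquad(\alpha^--\eps)n\le\log N(0,\pi_n)\le(\alpha+\eps)n.$$
\end{lemma}

\begin{proof}
Group paths by their positions at the multiples of $L$. For $\beta$ large in terms of $L$, the maximal paths between the endpoints of a block carry at least half of its partition function. So for $n\in L\bbZ$,
$$e^{\beta Y_{L,n}(1/\beta)}\le\sum_\pi e^{\beta W_\pi}\le(2L+2)^{n/L}e^{\beta Y_{L,n}(1/\beta)}.$$
Letting $n$ and then $\beta$ tend to infinity proves the first assertion.

Choose $\tau>0$ with $\mu_L(\pm\tau)\le\tau(\pm\alpha_L^\pm+\eps/6)$. By concentration of $Y_{L,n}(\pm\tau)$, with exponentially high probability every path with $W_\pi\ge-\tau\eps n/6$ has $\alpha_L^--\eps/2\le\Phi_L(\pi)/n\le\alpha_L^++\eps/2$. Finally, with maxima taken over maximal paths $\pi'$ from $0$ to $\pi_n$,
$$\max\Phi_L(\pi')\le\log N(0,\pi_n)\le\max\Phi_L(\pi')+\tfrac nL\log(L+1)+L.$$
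Use these bounds for the given $L$, for an $L$ with $\alpha_L^-$ close to $\alpha^-$, and for a large $L$.
\end{proof}

In particular $\alpha^-\le\alpha$. Most of the paper is devoted to the converse.

\begin{theorem}\label{thm:equal}
If $p\le p_c$, then $\alpha^-=\alpha$.
\end{theorem}

We have $W(0,(n,y))\ge W_{n-|y|}-|y|$, and $\bbE W_n=o(n)$ by Lemma~\ref{lem:link}. So Theorem~\ref{thm:p2p} follows from Theorem~\ref{thm:equal}, Lemma~\ref{lem:trap} and concentration. Next, $|\vec\Pi^{(n)}_{\max}|$ is the sum of $N(0,v)$ over the at most $n+1$ sites $v$ of row $n$ with $W(0,v)=G_n$. This gives Theorem~\ref{thm:main} for $p\le p_c$, and its upper bound for every $p$. The lower bound for $p>p_c$ is proved in Section~\ref{sec:super}.

\subsection{Paths realising the two entropies}

Given $\eta>0$, call a path of length $R$ {\em rich} or {\em poor} if, for all its times $s\le t$,
$$\log N(\pi_s,\pi_t)\ge\alpha(t-s)-\eta R,\qquad\text{respectively}\qquad\log N(\pi_s,\pi_t)\le\alpha^-(t-s)+\eta R.$$
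Fix a power of two $L_\eta\ge2$ such that $\alpha^+_{L_\eta}\ge\alpha-\eta/2$. Let $\pi^+$ maximise $W+\tau\Phi_{L_\eta}$, and let $\pi^-$ maximise $W-\tau\Phi_R$, among paths of length $mR$ from $0$. Averages below are over the environment and over a uniformly chosen $R$-block.

\begin{lemma}\label{lem:types}
Let $R$ be a large multiple of $L_\eta$, then let $\tau\in(0,1/R]$ be small, and then let $m$ be large. The $R$-blocks of $\pi^\pm$ are maximal between their endpoints and have average weight at least $-2\tau R$. The average of $\log N$ over the blocks of $\pi^-$ is at most $\alpha^-R+1$. On average, all but a fraction $\eta$ of the blocks of $\pi^+$ are rich, and all but a fraction $\eta$ of the blocks of $\pi^-$ are poor.
\end{lemma}

\begin{proof}
Write $L=L_\eta$. Maximality holds for small $\tau$ because $\Theta$ is finite. The bound on the weight follows from $W_{\pi^\pm}\ge G_{mR}-\tau mR$. We have $\bbE W_{\pi^\pm}\le0$, $\mu_L(\tau)\ge\tau\alpha_L^+$ and $\mu_R(-\tau)\ge-\tau\alpha^-$. So the average of $\Phi_L$ over the blocks of $\pi^+$ is at least $\alpha_L^+R-1$, and that of $\Phi_R$ over the blocks of $\pi^-$ is at most $\alpha^-R+1$.

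For a block $\gamma$ of either path, let $e\in[0,R]$ be the largest value, over $s\le t$, of
$$\Phi_L(\gamma[s,t])-\alpha_L^+(t-s)\qquad\text{and}\qquad\alpha^-(t-s)-\log N(\gamma_s,\gamma_t).$$
We claim that $e$ has average $o(R)$. By concentration and Lemma~\ref{lem:rare}, the largest weight of a subpath of a block has average $o(R)$. As the average weight is at least $-2$, the average drawdown is also $o(R)$. Fix $\eps$, and take $\delta$ from Lemma~\ref{lem:trap}. By Lemmas~\ref{lem:trap} and~\ref{lem:rare}, only a fraction $o(1)$ of the blocks have a subpath of length at least $\eps R$ and weight at least $-\delta\eps R$ that violates the bounds of Lemma~\ref{lem:trap}. So $e\le\eps R$ for all but a fraction $o(1)$ of the blocks, which proves the claim.

Set $\xi^+:=\alpha_L^+R-\Phi_L(\gamma)+2e$ for blocks of $\pi^+$, and $\xi^-:=\Phi_R(\gamma)-\alpha^-R+2e$ for blocks of $\pi^-$. Both are nonnegative with average $o(R)$. The function $\Phi_L$ is additive at multiples of $L$, and $\log N$ is superadditive along a maximal path. Splitting $\gamma$ into three parts gives, respectively,
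$$\log N(\gamma_s,\gamma_t)\ge\alpha_L^+(t-s)-\xi^+-2L,\qquad\log N(\gamma_s,\gamma_t)\le\alpha^-(t-s)+\xi^-.$$
Markov's inequality concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:equal} when $b>0$}

We first state three lemmas and deduce the theorem from the last one. Their proofs come afterwards. With $r$ and $K\ge1$ ranging over powers of two, set
$$\Delta_r^*:=\max_KK^{-2/3}\Delta_{Kr}.$$
The maximum exists by Lemma~\ref{lem:link}(a), and $\Delta_{Kr}\le\Delta^*_{Kr}\le K^{2/3}\Delta_r^*$. The first lemma is Step~1 of the introduction.

\begin{lemma}\label{lem:gain}
There is $\eps>0$ such that $\bbP(M_r\ge\eps\Delta_r^*)\ge\eps$ for infinitely many powers of two $r$.
\end{lemma}

The second lemma provides a gain between prescribed endpoints, such that repeating it is nearly the most likely way to gain a large amount.

\begin{lemma}\label{lem:efficient}
There are $\kappa>0$ and a sequence of pairs $(L,B)$, where $B\ge1$ and $L\to\infty$ is a fixed multiple of a power of two, such that $\Delta_{mL}\le Cm^{2/3}B$ for all $m\ge1$, and
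$$\bbP(W_L\ge B)\ge e^{-1.1\kappa},\qquad\bbP(W_{mL}\ge mB)\le e^{-0.9\kappa m}.$$
The last inequality holds for each fixed $m$ far enough along the sequence.
\end{lemma}

A {\em boundary condition} for the slab $[0,R]$ is a pair of deterministic functions $f,g:2\bbZ\to[-\infty,\infty)$ with $f(0)=g(0)=0$, where $f$ is finite at finitely many points. The {\em value} of a path across the slab is $f(X_0)+W_\pi+g(X_R)$, and $V$ denotes the largest value. The boundary condition is {\em $A$-tame} if $\bbE V_+\le A\Delta_R$. A path is {\em nearly optimal} if it is maximal between its endpoints and has value at least $V-1$. The third lemma is Step~2.

\begin{lemma}\label{lem:meet}
For every $A$ there are $c_A>0$ and a sequence $R\to\infty$, consisting of fixed multiples of powers of two, with the following property. Given two $A$-tame boundary conditions, with probability at least $c_A$, every nearly optimal path for the first meets every nearly optimal path for the second at two times at least $c_AR$ apart.
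\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:equal} when $b>0$]
Fix $\eta>0$ and take $R,\tau$ as in Lemma~\ref{lem:types}. We construct a tame boundary condition by deleting a slab. (The opposite operation, inserting a slab, is used in \cite{FJ}.) Let $Y_m$ be the maximum in the definition of $\pi^+$. Since $\lim\bbE Y_m/m\le\tau R\le1$, there are arbitrarily large $m$ with $\bbE Y_m-\bbE Y_{m-1}\le2$. Fix such an $m$.

Choose one of the $m$ slabs of length $R$ uniformly. Let $f(x)$ be the best contribution of the earlier blocks when they end at position $x$, and $g(x)$ the best contribution of the later blocks when they start at position $x$. These functions are independent of the slab, and $\max(f+g)$ has the law of $Y_{m-1}$. Translate a maximiser of $f+g$ to $0$, and subtract constants so that $f(0)=g(0)=0$. The perturbation contributes at most $1$ inside the slab. So the block of $\pi^+$ is nearly optimal, and $\bbE V\le3$. As $V\ge W_R$, Lemma~\ref{lem:link}(d) gives $\bbE V_+\le C_0\Delta_R$, where $C_0$ depends only on the law.

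By Markov's inequality, some realisation of $(f,g)$ is $3C_0$-tame and admits a rich nearly optimal path with probability at least $1-3\eta$. Likewise, $\pi^-$ provides a $3C_0$-tame boundary condition that admits a poor nearly optimal path with probability at least $1-3\eta$.

Take $R$ from Lemma~\ref{lem:meet} with $A=3C_0$, and let $6\eta<c_A$. In some environment, a rich path and a poor path then share two sites whose times differ by at least $c_AR$. The two bounds on $\log N$ between these sites give $(\alpha-\alpha^-)c_A\le2\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
In this proof $\ell,r,K,n$ are powers of two. Suppose that the lemma fails, so that
\begin{equation}\label{eq:nogain}M_r/\Delta_r^*\to0\quad\text{in probability}.\end{equation}
As $\bbP(M_r\ge b)\ge p$, this implies that $\Delta_r\to\infty$.

Let $\pi$ be a maximal path from $0$ to $(n,0)$. For a property $\calP$ of paths of length $L$, let $\fr(\calP)$ be the expected number of $t$ such that $\pi[t,t+L]$ has $\calP$, divided by $n$. The reversal of $\pi$ is a maximal path in the reversed environment. We write $\fr'$ for its frequencies, and our upper bounds on $\fr$ apply equally to $\fr'$. Given $\eps$ and $K$, set $a:=\eps\Delta_r$ and $R:=Kr$, and consider two properties:
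\begin{itemize}
\item $\mathsf{Flat}_r$: the path has length $r$ and drawdown at most $10a$;
\item $\mathsf{Up}_r$: the path has length $R$ and an initial portion of weight at least $a/2$.
\end{itemize}
In Claims 1 and 2, $A$ and $\eps\in(0,1)$ are fixed, and $r$ is large and satisfies $\Delta_r^*\le A\Delta_r$.

\medskip\noindent{\bf Claim 1} {\em There is $K=K(A,\eps)\ge4$ such that, if $n/r$ is large, one of $\fr(\mathsf{Flat}_r)$, $\fr(\mathsf{Up}_r)$ and $\fr'(\mathsf{Up}_r)$ is at least $1/100$.}

\medskip\noindent{\bf Claim 2} {\em If $\Delta_\ell\le c\Delta_r$, then $\mathsf{Flat}_r$ is $(w_\ell,C\eps)$-rare. If $\Delta_\ell\le c\eps\Delta_r$, then $\mathsf{Up}_r$ is $(w_\ell,o(1))$-rare as $r\to\infty$.}

\medskip
Let $r_i$ be the first power of two with $\Delta_{r_i}\ge2^i$. For large $i$, subadditivity gives $\Delta_{r_i}<2^{i+1}$, and hence $r_{i+1}\ge2r_i$.

\medskip\noindent{\bf Claim 3} {\em For every integer $h\ge1$ there is $q>0$ such that the following holds for large $I$ and $n=r_{3I}$. For $I<i\le2I$, let $\calP_i$ be a $(w_{r_{i-h}},q)$-rare property of paths of length at most $r_{i+h}$. Then the average of $\fr(\calP_i)$ over $i$ is less than $1/300$.}

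\medskip
We first derive a contradiction from the claims. Suppose that $\Delta_r^*\le A\Delta_r$ for all $r$. By Claim 2, Claim 3 applies to $\mathsf{Flat}_{r_i}$ with a constant $h$, once $\eps$ is small. Fix this $\eps$, and then $K$. With a larger $h=h(\eps,K)$, Claim 3 also applies to $\mathsf{Up}_{r_i}$. This contradicts Claim 1.

Suppose instead that $\Delta^*_{r'}/\Delta_{r'}\to\infty$ along a sequence, and write $\Delta^*_{r'}=J^{-2/3}\Delta_{Jr'}$. Then $J\to\infty$. The scales $r:=Jr'$ satisfy $\Delta_r^*=\Delta_r$, and $\Delta_\ell\le(\ell/r)^{2/3}\Delta_r$ for $r'\le\ell\le r$. By Lemma~\ref{lem:rare}, averaged over $s$, and by \eqref{eq:incr}, a $(w_\ell,q)$-rare property of paths of length $L\in\ell\bbZ$ has
$$\limsup_{n\to\infty}\fr\le\frac{C\log(CL/\ell)}{\log(1/q)}.$$
Take $r/\ell$ to be a large constant and $\eps$ small. Claim 2 then gives $\fr(\mathsf{Flat}_r)<1/100$. Now fix $K$, and take for $r/\ell$ a larger constant depending on $\eps$. For large $r$ and $n$, both frequencies of $\mathsf{Up}_r$ are less than $1/100$. This again contradicts Claim 1.

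\medskip\noindent{\em Proof of Claim 1.}
Call a time $s$ {\em calm} if every portion of $\pi$ of length at most $R$ that starts or ends at $s$ has weight less than $a$. Suppose that both frequencies of $\mathsf{Up}_r$ are less than $1/100$. Let $T$ be uniform in $[R,n-2R]$, and consider the times $T+jr$ for $0\le j\le K$. As $a\ge4$, on average at most $K/32$ of them are not calm. By \eqref{eq:incr}, $\bbE|S_{T+R}-S_T|\le CAK^{2/3}\Delta_r\le Ka/4$ for large $K$. So with probability at least $1/2$, at most $K/8$ of these times are not calm and $S_{T+R}-S_T\ge-Ka$.

On this event, cut $\pi[T,T+R]$ at those of the times that are calm. There are at most $K$ parts, each of weight less than $a$. Hence at most $K/4$ of them have weight less than $-8a$. So at least $K/2$ of the $r$-blocks have two calm ends and weight at least $-8a$. Such blocks have drawdown at most $10a$. Therefore $\fr(\mathsf{Flat}_r)\ge1/5$.

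\medskip\noindent{\em Proof of Claim 2.}
Translate the window into $\{2\ell\}\times[-w_\ell,w_\ell]$, and let $q$ be the probability to be bounded. For $\mathsf{Flat}_r$, apply Lemma~\ref{lem:nbu} to paths of length $r$ from the window. Then join $0$ to the best starting point, which depends only on later rows. This gives
$$\Delta_r-1\le C\Delta_\ell+(10a+1)/q,$$
so $q\le C\eps$. For $\mathsf{Up}_r$, linking gives $q\le2\bbP(M_{2R}\ge a/4)$. This tends to $0$ by \eqref{eq:nogain}, because $\Delta^*_{2R}\le(2K)^{2/3}A\Delta_r$.

\medskip\noindent{\em Proof of Claim 3.}
Set $\delta:=1/300$ and $\ell_i:=r_{i-h}$, and suppose that the average is at least $\delta$. We show that $\pi$ often visits a very sparse set which can be recognised from later rows alone. A variance bound in the manner of Newman and Piza \cite{NP} then makes $W_n$ fluctuate too much.

For a site $u$, let $\mathcal T_i(u)$ be the event that a path starting at some $u+(\ell_i,x)$ with $|x|\le\lambda w_{\ell_i}$ has $\calP_i$. By \eqref{eq:incr}, we can fix the integer $\lambda$ so that $\mathcal T_i(\pi_t)$ has probability at least $\delta/2$ on average over $i$ and $t$. Call $u$ {\em marked} if at least $\delta I/4$ of the events $\mathcal T_i(u)$ occur. The expected fraction of marked sites on $\pi$ is at least $\delta/4$.

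For a fixed $u$, the event $\mathcal T_i(u)$ depends on the rows whose time, counted from $u$, lies in $(r_{i-h},r_{i+h+1}]$. Events whose indices are congruent modulo $2h+1$ are thus independent. So for small $q$,
$$\bbP(u\text{ is marked})\le2^I(2\lambda q)^{\delta I/(8h+4)}\le2^{-8I}.$$

Since $b>0$, concentration shows that consisting of $L$ weights equal to $b$ is a $(1,e^{-cL})$-rare property. By Lemma~\ref{lem:rare}, we can fix $L$ so that its frequency is at most $\delta/16$. Let $\calC$ be the set of sites of $[1,n]\times[-n,n]$ from which a marked site can be reached in fewer than $L$ steps. Then $\bbE|\calC|\le Cn^22^{-8I}$, and the event $v\in\calC$ depends only on the rows after $v$. The number $H\le n$ of sites $v\in\pi\cap\calC$ with $\omega_v<b$ satisfies $\bbE H\ge cn$. As $\bbE|W_n|\le2\bbE(W_n)_-\le C\Delta_n$, there is $C_1$ such that $\bbE[H;|W_n|\le C_1\Delta_n]\ge cn$.

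Let $\varphi$ be $W_n$ truncated at $\pm(C_1\Delta_n+2)$, and let $\varphi^v\ge\varphi$ be its value when $\omega_v$ is raised to $b$. Set
$$Z:=\sum_v\mathbf 1_{v\in\calC}(\mathbf 1_{\omega_v=b}-p).$$
The terms of this sum are orthogonal, so $\bbE Z^2\le\bbE|\calC|$. Raising a site counted by $H$ increases $W_n$ by an amount in $[c,2]$. Therefore
$$cn\le p\sum_v\bbE[\mathbf 1_{v\in\calC}(\varphi^v-\varphi)]=\bbE[\varphi Z]\le C\Delta_n\,n2^{-4I}\le Cn2^{-I},$$
which is false for large $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:efficient}]
Let $r$ run through the scales of Lemma~\ref{lem:gain}, and set $D:=\Delta_r^*$. Note that $\Delta_{jr}\le2j^{2/3}D$ for all $j\ge1$. By Proposition~\ref{prop:osc} and symmetry, there is an integer $K$ independent of $r$ such that, with probability at least $\eps/4$, some site $v\in[0,r]\times[0,Kw_r]$ has $W(0,v)\ge\eps D$. Move to the earliest such site and repeat, reflecting when necessary so as to stay in $[-Kw_r,Kw_r]$. After $j$ successes, link to $(L_0,0)$, where $L_0:=(j+2K)r$. The total weight is at least $j\eps D-C(K+j^{2/3})D$. So for a fixed large $j$, we have $\bbP(W_{L_0}\ge D)\ge c$ for all our $r$.

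Define
$$\kappa_m:=\liminf_{r\to\infty}\big(-\log\bbP(W_{mL_0}\ge mD)\big),\qquad\bar\kappa:=\inf_m\kappa_m/m<\infty.$$
Fix $k$ such that $kD>C\Delta_{kL_0}$ for all our $r$, with $C$ as in \eqref{eq:upper}. Then
$$\bbP(W_{mL_0}\ge mD)^k\le\bbP(W_{mkL_0}\ge mkD)\le e^{-m},$$
so $\bar\kappa\ge1/k$. Choose $m_0$ with $\kappa_{m_0}<1.1m_0\bar\kappa$, and pass to a subsequence realising $\kappa_{m_0}$. Take $(L,B,\kappa):=m_0(L_0,D,\bar\kappa)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
Let $K$ be a large even integer depending on $A$, and set $m:=K^2$. Take $(L,B)$ far along the sequence of Lemma~\ref{lem:efficient}. Set $R:=3mL$, and $u_j:=((m+j)L,0)$ for $0\le j\le m$. The $j$-th {\em layer} consists of the $L$ rows that follow $u_{j-1}$. Let
$$\rho:=\bbP(W_L\ge B),\qquad\bbQ:=\bbP\big(\,\cdot\mid W(u_{j-1},u_j)\ge B\text{ for }1\le j\le m\big).$$
The conditioning has probability $\rho^m\ge e^{-1.1\kappa m}$. It thus suffices to show that, with $\bbQ$-probability at least $1/2$, the paths meet at two times at least $L$ apart.

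Let $\Gamma$ be a concatenation of maximal paths through $u_0,\dots,u_m$. The following three statements hold with $\bbQ$-probability tending to one as $m\to\infty$, uniformly in $L$ and in the boundary conditions.
\begin{enumerate}
\item The path $\Gamma$ stays in $\mathcal T:=[mL,2mL]\times[-Kw_L,Kw_L]$, and its drawdown in each layer is at most $K\Delta_L$.
\item Both $W(0,u_0)$ and $W(u_m,(R,0))$ are at least $-mB/20$.
\item For either boundary condition, none of the following events has a witness disjoint from $\Gamma$:
\begin{itemize}
\item $\calE_0$: some path has value at least $mB/10$;
\item $\calE_-$: some path from row $0$ to a site $z\in\mathcal T$ has $f(X_0)+W_\pi-\omega_z\ge mB/10$;
\item $\calE_+$: some path from $\mathcal T$ to row $R$ has $W_\pi+g(X_R)\ge mB/10$.
\end{itemize}
\end{enumerate}
Item 1 fails with probability at most $Cme^{-cK}/\rho$ by Proposition~\ref{prop:osc}. Item 2 follows from Lemma~\ref{lem:link}(d), since $\Delta_R\le Cm^{2/3}B$. For Item 3, tameness gives $\bbP(V\ge mB/20)\le CAm^{-1/3}$, which bounds $\bbP(\calE_0)$. On $\calE_-$, link the earliest possible $z$ to $(R,0)$, at a cost of at most $C(K\Delta_L+\Delta_R)\le Cm^{2/3}B$. This gives $\bbP(\calE_-)\le2\bbP(V\ge mB/20)$, and $\calE_+$ is symmetric. Since $\Gamma$ witnesses the conditioning event, the BK inequality bounds the $\bbQ$-probability of a witness disjoint from $\Gamma$ by the corresponding $\bbP$-probability.

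Assume Items 1--3, and let $\pi$ be nearly optimal for one of the boundary conditions. Its value is at least $0.9mB-1$, so it meets $\Gamma$. Let $z=\pi_s$ and $z'$ be the first and last common sites. If $z$ came after $u_{m/4}$, near optimality would give
$$f(X_0)+W_{\pi[0,s]}\ge W(0,z)-1\ge\frac{mB}4-\frac{mB}{20}-K\Delta_L-1\ge\frac{mB}{10}+1,$$
contrary to Item 3. Similarly, $z'$ does not come before $u_{3m/4}$. Now follow $\Gamma$ up to $z$, then $\pi$ up to $z'$, and then $\Gamma$ again. As $\pi$ is maximal, this path from $u_0$ to $u_m$ has weight at least $mB$. It coincides with $\pi$ in the middle $m/2$ layers.

Suppose that two nearly optimal paths, one for each boundary condition, do not meet at two times at least $L$ apart. Among the layers, their common sites then lie in at most two consecutive ones. Let $J$ consist of these two layers together with the first and last $m/4$. There are at most $m$ possibilities for $J$, and $|J|\le m/2+2$. The event $\mathcal D_J$ occurs that there are two paths from $u_0$ to $u_m$, each of weight at least $mB$, which are disjoint in the layers outside $J$.

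Let $\omega_J$ denote the weights in the layers of $J$, and set $\psi:=\bbP(W(u_0,u_m)\ge mB\mid\omega_J)$. By the BK inequality,
$$\bbQ(\mathcal D_J\mid\omega_J)\le\min\{1,\psi^2\rho^{-(m-|J|)}\}\le\psi\rho^{-(m-|J|)/2}.$$
The $\bbQ$-mean of $\psi$ is at most $\rho^{-|J|}e^{-0.9\kappa m}$. Hence
$$\sum_J\bbQ(\mathcal D_J)\le me^{-0.9\kappa m}\rho^{-(3m/4+1)}\le me^{1.1\kappa-0.075\kappa m},$$
which is small for large $m$.
\end{proof}

\section{The percolation cases}

In this section $b=0$, as is always the case when $p>p_c$. Call a site or a path {\em open} if its weight is $0$. If an open path joins $u$ to $v$, then $N(u,v)$ counts the open paths between them. By Lemma~\ref{lem:types}, for blocks of any fixed length, the expected fraction of non-open blocks of $\pi^\pm$ tends to $0$ with $\tau$.

\subsection{Proof of Theorem~\ref{thm:equal} when $b=0$}

We show that an open path can be rerouted through rich blocks for a fixed fraction of its length. For even $r$, let $U_r$ be the largest $y\ge0$ such that an open path in the slab $[0,r]$ goes from line $0$ to line $y$. Set $v_r:=\bbE U_r\ge p$. Every finite pattern eventually appears along line $0$, so $v_r\to\infty$.

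\begin{lemma}\label{lem:width}
Let $p\le p_c$.
\begin{enumerate}
\item[(a)] $\bbP(U_r\ge v_r/2)\ge c$.
\item[(b)] With probability at least $1-e^{-m}$, every open path of length $mr$ from $0$ has $\sum_j\osc_jX\le C_2mv_r$.
\item[(c)] For every $\eps>0$, there are arbitrarily large $K$ such that $v_{Kr}\le\eps Kv_r$ for all even $r$.
\end{enumerate}
\end{lemma}

Part (c) is a version of the sublinear width bound proved for bond percolation in \cite{DTT}. We derive it from a block construction like that of \cite{DG,Dur}.

\begin{proof}
The BK inequality gives $\bbP(U_r\ge y+y')\le\bbP(U_r\ge y)\bbP(U_r\ge y')$ for even $y$. So $U_r/v_r$ has exponential tails, uniformly in $r$, and (a) follows. For (b), apply Lemma~\ref{lem:count} to the existence of an open crossing, with $y$ a large constant times $v_r$. An open path with $J$ pieces has $J-2m<(J+m)/8$, so $J\le3m$.

For (c), it suffices to find $k$ and $\delta>0$ such that $v_{kr}\le(1-\delta)kv_r$ for all $r$. If there are none, then $v_{kr}/(kv_r)\to1$ as $k\to\infty$ for some $r=r(k)$. Divide time by $kr$ and position by $kv_r$. Both factors diverge, so rounding to the lattice is harmless. By restarting in each slab from the rightmost even line reached so far, we see that $U_{jr}$ is at most a sum of $j$ independent copies of $U_r$. The law of large numbers then has two consequences. First, the rescaled $U_{kr}$ tends to $1$ in probability, since its mean tends to $1$ and its upper bound tends to $1$ in $L^1$. Second, applying the bound from the points of a fine finite grid, with probability tending to one every open path in $[0,1]\times[0,2]$ moves right by at most its length plus $o(1)$. A path realising $U_{kr}$, taken from its last visit to line $0$, therefore follows the whole segment from $(0,0)$ to $(1,1)$ to within $o(1)$.

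Consider the points $z=(i/4,j/8)$ with $i+j$ even. Call $z$ good if each of the two segments $z+\{(s,\pm s):|s|\le1/4\}$ is followed, throughout its time span, to within $1/100$ by an open path. These events have a bounded range of dependence and probability tending to one. Suppose that $z$ and $z'=z+(1/4,\pm1/8)$ are good, and count time from $z$. Up to errors of $1/100$, the two paths of $z$ meet at time $0$, one of them meets a path of $z'$ at time $3/16$, and the two paths of $z'$ meet at time $1/4$. So an infinite oriented path of good points yields an infinite open path. For large $k$, the good points percolate by \cite{LSS}. Being good depends on finitely many sites, so they still percolate when $p$ is slightly decreased. This contradicts $p\le p_c$.
\end{proof}

Fix a small $\eta>0$. The constants below do not depend on $\eta$. Choose a large even $\ell$ for which Lemma~\ref{lem:types} holds with blocks of length $\ell$. By Lemmas~\ref{lem:trap} and~\ref{lem:rare}, we may also assume that along any random path from $0$,
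\begin{equation}\label{eq:few}
\text{on average at most a fraction $\eta$ of the $\ell$-blocks are open with $\log N<(\alpha^--\eta)\ell$.}
\end{equation}
A time $t\in\ell\bbZ$ is {\em rich} for a path $\pi$ if $\pi[t,t+\ell]$ is open and rich. Let $r$ be a large multiple of $\ell$, so that $h:=v_r/40>20\ell$. A time $t$ is a {\em summit} of a path if the path visits positions at most $X_t-h$ both before and after $t$.

\begin{lemma}\label{lem:summit}
There is a constant $K$ such that, with probability at least $c$, some open path in $[0,Kr]\times[-Cv_r,Cv_r]$ has at least $r/(2\ell)$ rich summits.
\end{lemma}

\begin{proof}
Let $R:=Kr$. Apply Lemma~\ref{lem:width}(b) at scale $R$, and Lemma~\ref{lem:rare} to blocks much longer than $R$. For small $\tau$, this shows that the average oscillation of $X$ over the $R$-blocks of $\pi^+$ is at most $Cv_R$. Call a path of length $R$ {\em fine} if it is open, its position oscillates by at most $C_3v_R$, and at most $r/(2\ell)$ of its $\ell$-blocks are not rich. For a suitable $C_3$ and $\eta\le1/(20K)$, on average at least half of the $R$-blocks of $\pi^+$ are fine. By Lemma~\ref{lem:rare} with $w=v_R$, a fine path starts in $\{0\}\times[-v_R,v_R]$ with probability at least $c$. Use Lemma~\ref{lem:width}(c) to fix $K\ge50$ with $C_3v_R\le Kh/25$. One of the following two cases has probability at least $c$.

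{\em Case 1: some such path oscillates by at most $4h$ during a time interval of length $4r$.} By a union bound over translations, with probability at least $c$ an open path of length $3r$ in $[0,3r]\times[v_r/4,v_r/2]$ has $r/(2\ell)$ rich times in $[r,2r)$. This event is increasing. By Lemma~\ref{lem:width}(a) and the Harris inequality, we may also require an open path in the slab $[0,r]$ from line $0$ to $\{x\ge v_r/2\}$, and one in the slab $[2r,3r]$ from $\{x\ge v_r/2\}$ to $\{x\le2\}$. Both meet the first path. Its rich times in $[r,2r)$ are summits of the concatenation.

{\em Case 2: some such path oscillates by more than $4h$ during every time interval of length $4r$.} Let $t\in[4r,R-4r]$ be a summit neither of the path nor of its mirror image. The path cannot stay within $h$ of $X_t$ on a whole side of $t$. So either
$$X_s<X_t+h\ \text{ for all }s\le t\qquad\text{and}\qquad X_s>X_t-h\ \text{ for all }s\ge t,$$
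or the mirror statement holds. If $t$ and $t'\ge t+4r$ are both of the first kind, the path stays in $(X_t-h,X_{t'}+h)$ between them, so $X_{t'}>X_t+2h$. The times of each kind are therefore covered by $1+K/50$ intervals of length $4r$. It follows that at least half of the multiples of $\ell$ in $[0,R)$ are summits of the path or of its mirror image. One of the two has at least $R/(4\ell)-r/(2\ell)$ rich summits, and we conclude by symmetry.
\end{proof}

\begin{lemma}\label{lem:bypass}
There is a constant multiple $R'$ of $r$ with the following property. Let $\gamma$ be a deterministic path across $[0,R']$ whose position oscillates by at most $2C_2v_{R'}$. With probability at least $c$, some open path in this slab starts and ends on $\gamma$, and has at least $cR'/\ell$ rich times at which it is more than $2\ell$ to the right of $\gamma$.
\end{lemma}

\begin{proof}
Let $R:=Kr$ and $R':=K'R$, where the constant $K'\ge10$ satisfies $2C_2v_{R'}\le K'h/20$. This is possible by Lemma~\ref{lem:width}(c). Write $\gamma(t)$ for the position of $\gamma$, with $\gamma(0)=0$. On the event of Lemma~\ref{lem:summit}, choose a path as described there, with positions $X_t$. Translate the environment by an independent uniform vector $(s,y)$, where $s\in\ell\bbZ\cap[0,R'-R]$, $y\in2\bbZ\cap[-C'v_r,C'v_r]$, and $C'$ is a large constant. This preserves its law.

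Fix a rich summit $t$. There are multiples $t_1<t<t_2$ of $\ell$ with $X_{t_i}\le X_t-0.9h$. Call $s$ {\em suitable} if $\gamma(s+t_i)\ge\gamma(s+t)-h/2$ for $i=1,2$. If $s$ is not suitable, replacing it by one of the $s+t_i-t$ moves it by at most $R$ and lowers $\gamma(s+t)$ by more than $h/2$. This can happen at most $K'/10$ times in succession. So every $s$ in the middle third of its range leads to a suitable value, at one of at most $K'^2$ fixed offsets. Hence $s$ is suitable with probability at least $c$.

Given a suitable $s$, with probability at least $c$ we have $X_t+y-\gamma(s+t)\in[0.1h,0.4h]$. The translated path is then more than $2\ell$ to the right of $\gamma$ at time $s+t$. It is weakly to the left of $\gamma$ at times $s+t_1$ and $s+t_2$, so it meets $\gamma$ on both sides of $s+t$. The number of rich summits for which this happens is at most $R/\ell$ and has mean at least $cr/\ell$. It is therefore at least $cR'/\ell$ with probability at least $c$. Keep the part of the path between its first and last meetings with $\gamma$.
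\end{proof}

We can now conclude. Let $n=kR'$ with $k$ large, and fix a site $z$ in row $n$. Suppose that an open path joins $0$ to $z$, and condition on the leftmost one, $\gamma$. This reveals nothing about the sites strictly to its right. Resample all other sites, to obtain an iid environment $\omega'$ independent of $\gamma$. By Lemma~\ref{lem:width}(b), outside an event of probability $e^{-k}$, Lemma~\ref{lem:bypass} applies to at least half of the $R'$-blocks of $\gamma$. Its events in $\omega'$ are independent for different blocks. Wherever one occurs, replace $\gamma$ by the pointwise rightmost of $\gamma$ and the path provided. The result is open in $\omega$. The rich times provided remain rich in $\omega$, since only sites strictly to the right of $\gamma$ are involved.

Summing over $z$, we find that outside an event of probability $Cne^{-ck}$, every open path of length $n$ from $0$ can be replaced by an open path with the same endpoints and at least $cn/\ell$ rich times.

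Take $\pi^-$ from Lemma~\ref{lem:types} with blocks of length $n$ and small $\tau$. By Lemma~\ref{lem:rare}, on average at least half of its $n$-blocks can be replaced in this way. Call the new path $\tilde\pi$. On average, a fraction at least $c$ of its $\ell$-blocks are rich and a fraction at most $\eta$ are not open. Its $n$-blocks are maximal, so $\Phi_\ell(\tilde\pi)\le\Phi_n(\pi^-)$. Together with \eqref{eq:few} and Lemma~\ref{lem:types}, this gives
$$\alpha^--3\eta+c(\alpha-\alpha^-)\le\alpha^-+1/n.$$
Letting $n\to\infty$ and then $\eta\to0$ completes the proof of Theorem~\ref{thm:equal}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main} when $p>p_c$}\label{sec:super}

This case is close to \cite{GGM,FJ}, and we use regeneration as in \cite{GGM}. We include the argument to obtain the exponential bound in our setting. A site {\em percolates} if an infinite open path starts from it. We need two classical facts \cite{DG,Dur}: for $p>p_c$ and all $n$,
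\begin{align}
\bbP(\text{an open path joins $0$ to row $n$, but $0$ does not percolate})&\le Ce^{-cn},\label{eq:finite}\\
\bbP(\text{an open path joins $0$ to some $(n,x)$ with $x\le-c_1n$})&\ge c,\label{eq:speed}
\end{align}
where $c_1>0$. Let $\bar\bbP$ be $\bbP$ conditioned on the event that $0$ percolates. Let $\bar N_n$ count the open paths of length $n$ from $0$ that end at a percolating site. It is nondecreasing in $n$. Set $\bar\alpha:=\limsup\frac1n\bar\bbE\log\bar N_n$.

Consider the following search. Choose a site of the current row, using only the weights up to that row. If it percolates, stop. Otherwise move to the first row that its open paths do not reach, and choose again. By \eqref{eq:finite}, the duration of the search has an exponential moment, uniformly in the rule of choice. Seen from the final site, the later rows have law $\bar\bbP$ and are independent of the past.

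Under $\bar\bbP$, start the search in row $L$, always choosing a site reached from $0$ by the largest number of open paths. Let $T$ be the time of the final site, and $e^Z\ge1$ the number of open paths to it. Then $\bar\bbE T\le L+C$ and $e^Z\ge\bar N_L/(T+1)$. So for suitable large $L$, the ratio $\bar\bbE Z/\bar\bbE T$ exceeds $\bar\alpha-\eps/2$. Percolation of the final site implies that of $0$, so the independence above persists under $\bar\bbP$. Iterating gives iid copies of $(T,Z)$, with $\log\bar N_n\ge Z_1+\dots+Z_j$ whenever $T_1+\dots+T_j\le n$. By Cram\'er's theorem, for large $n$,
\begin{equation}\label{eq:cramer}\bar\bbP(\bar N_n\le e^{(\bar\alpha-\eps)n})\le e^{-\delta n}.\end{equation}

Under $\bbP$, start the search in row $0$, always choosing a site that maximises $W(0,\cdot)$. As the weights are nonpositive, a maximal path to the final site, continued by any open path up to row $n$, belongs to $\vec\Pi^{(n)}_{\max}$. So \eqref{eq:cramer} gives the lower bound of Theorem~\ref{thm:main} with $\bar\alpha$ in place of $\alpha$.

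It remains to show that $\bar\alpha\ge\alpha$. By \eqref{eq:cramer} and the definition of $\bar\alpha$, we have $\frac1n\log\bar N_n\to\bar\alpha$ in $\bar\bbP$-probability. Fix a small $\eta$, let $R$ be a large multiple of $L_\eta$, and set $s:=\lfloor\eta R\rfloor$. By Lemmas~\ref{lem:types} and~\ref{lem:rare}, an open rich path of length $R$ starts in $\{0\}\times[-R,R]$ with probability at least $c$. By reflection and translation, with probability at least $c(\eta)$ there is one with $-c_1s\le X_0\le0$ and $X_s\ge X_0$. By \eqref{eq:speed} and the Harris inequality, with probability at least $c(\eta)$ it is also met by time $s$ by an open path from $0$. By \eqref{eq:finite}, its site at time $R-s$ percolates, outside an event of probability $CRe^{-cs}$. Thus $\log\bar N_{R-s}\ge(\alpha-3\eta)R$ with probability bounded below as $R\to\infty$. Hence $\bar\alpha\ge\alpha-3\eta$, and we let $\eta\to0$. \hfill$\square$

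\end{document}
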